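\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of regularity inheritance]{A short proof of regularity inheritance in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the one-sided and two-sided regularity inheritance lemmas of Allen, B\"ottcher, Skokan and Stein for subgraphs of bijumbled graphs. Both follow from one inequality, which is proved with Cauchy--Schwarz and a single truncation. The proof needs less bijumbledness than the original, and in particular no logarithmic factors.
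\end{abstract}

\maketitle

\section{Introduction}

The Regularity Method splits a graph into regular pairs, using Szemer\'edi's Regularity Lemma~\cite{Sze}, and then embeds a second graph into these pairs one vertex at a time. Each step passes to the neighbourhood of the vertex just used, so one has to know that neighbourhoods again form regular pairs. In a dense graph this is immediate, because neighbourhoods have linear size. In a sparse graph they are too small for the definition of regularity to say anything about them. We work with the usual sparse notion (see~\cite{Koh}).

\begin{definition}[sparse regularity]
For disjoint vertex sets $U,W$ of a graph $G$ and $p>0$, call $d_p(U,W):=e_G(U,W)/(p|U||W|)$ their \emph{$p$-density}. We say that $(U,W)$ is \emph{$(\eps,p)$-regular} in $G$ if $|d_p(A,B)-d_p(U,W)|\le\eps$ whenever $A\subset U$ and $B\subset W$ satisfy $|A|\ge\eps|U|$ and $|B|\ge\eps|W|$. If also $d_p(U,W)\ge d-\eps$, we say that it is \emph{$(\eps,d,p)$-regular}.
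\end{definition}

Regularity does pass to most neighbourhoods when these are taken in a host graph $\Gamma\supseteq G$ which is random, or pseudorandom enough. The measure of pseudorandomness used here has its origin in work of Thomason~\cite{Tho}.

\begin{definition}[bijumbled]
Disjoint vertex sets $U,V$ of a graph $\Gamma$ form a \emph{$(p,\gamma)$-bijumbled} pair in $\Gamma$ if
\[
\big|e_\Gamma(A,B)-p|A||B|\big|\le\gamma\sqrt{|A||B|}
\qquad\text{for all $A\subset U$ and $B\subset V$.}
\]
\end{definition}

The study of inheritance of sparse regularity goes back to Gerke, Kohayakawa, R\"odl and Steger~\cite{GKRS}. For bijumbled hosts the first Inheritance Lemmas are due to Conlon, Fox and Zhao~\cite{CFZ14}. Allen, B\"ottcher, Skokan and Stein~\cite{ABSS} weakened their hypotheses and obtained the following two results. We write $N_\Gamma(x;Y)$ for the set of $\Gamma$-neighbours of $x$ in $Y$.

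\begin{lemma}[One-sided Inheritance Lemma~\cite{ABSS}]\label{lem:oneside}
Given $\eps',d>0$, one can choose $\eps,c>0$ with the following property. Suppose that $0<p<1$, that $G$ is a subgraph of $\Gamma$, and that $X,Y,Z\subset V(\Gamma)$ are disjoint sets for which
\begin{itemize}
\item $(X,Y)$ is $(p,cp^{3/2}\sqrt{|X||Y|})$-bijumbled in $\Gamma$,
\item $(Y,Z)$ is $\big(p,cp^{2}(\log_2\frac1p)^{-1/2}\sqrt{|Y||Z|}\big)$-bijumbled in $\Gamma$ and $(\eps,d,p)$-regular in $G$.
\end{itemize}
Then $\big(N_\Gamma(x;Y),Z\big)$ fails to be $(\eps',d,p)$-regular in $G$ for at most $\eps'|X|$ vertices $x\in X$.
\end{lemma}

\begin{lemma}[Two-sided Inheritance Lemma~\cite{ABSS}]\label{lem:twoside}
Given $\eps',d>0$, one can choose $\eps,c>0$ with the following property. Suppose that $0<p<1$, that $G$ is a subgraph of $\Gamma$, and that $X,Y,Z\subset V(\Gamma)$ are disjoint sets for which
\begin{itemize}
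\item $(X,Y)$ is $(p,cp^{2}\sqrt{|X||Y|})$-bijumbled in $\Gamma$,
\item $(X,Z)$ is $(p,cp^{3}\sqrt{|X||Z|})$-bijumbled in $\Gamma$,
\item $(Y,Z)$ is $\big(p,cp^{5/2}(\log_2\frac1p)^{-1/2}\sqrt{|Y||Z|}\big)$-bijumbled in $\Gamma$ and $(\eps,d,p)$-regular in $G$.
\end{itemize}
Then $\big(N_\Gamma(x;Y),N_\Gamma(x;Z)\big)$ fails to be $(\eps',d,p)$-regular in $G$ for at most $\eps'|X|$ vertices $x\in X$.
\end{lemma}

These lemmas underlie the Counting Lemmas in~\cite{ABSS} and the Blow-up Lemma for bijumbled graphs in~\cite{blowup}. We give a short proof of both at once, by allowing the pair $(X,Z)$ to have its own density $q$. The case $q=1$ gives Lemma~\ref{lem:oneside}, and the case $q=p$ gives Lemma~\ref{lem:twoside}.

\begin{theorem}\label{thm:main}
Let $0<\eta<1$ and $c:=\frac1{12}(\eta^4/400)^4$. Suppose that $0<p,q\le1$, that $G$ is a subgraph of $\Gamma$, and that $X,Y,Z\subset V(\Gamma)$ are disjoint sets for which
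\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{h:XY} $(X,Y)$ is $(p,cp^{3/2}\sqrt{|X||Y|})$-bijumbled in $\Gamma$,
\item\label{h:XZ} $(X,Z)$ is $(q,cqp^{2}\sqrt{|X||Z|})$-bijumbled in $\Gamma$,
\item\label{h:YZ} $(Y,Z)$ is $(p,cp^{2}\sqrt{|Y||Z|})$-bijumbled in $\Gamma$, or $p>\frac12$,
\item\label{h:reg} $(Y,Z)$ is $(c,p)$-regular in $G$.
\end{enumerate}
Then, with at most $\eta|X|$ exceptions, each $x\in X$ has neighbours in both $Y$ and $Z$, and in $G$ we have
\begin{equation}\label{eq:goal}
|d_p(A,B)-d_p(Y,Z)|\le\eta/2
\end{equation}
for all $A\subset N_\Gamma(x;Y)$ and $B\subset N_\Gamma(x;Z)$ with $|A|\ge\eta|N_\Gamma(x;Y)|$ and $|B|\ge\eta|N_\Gamma(x;Z)|$.
\end{theorem}

This is somewhat stronger than the two lemmas. The logarithms disappear and the constants do not depend on $d$. In the two-sided case the exponent for $(X,Y)$ drops from $2$ to $\frac32$, and that for $(Y,Z)$ from $\frac52$ to $2$. The alternative in~\ref{h:YZ} is there because $(\log_2\frac1p)^{-1/2}$ exceeds $1$ when $p>\frac12$.

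\subsection{Earlier proofs}

The proofs in~\cite{CFZ14} and~\cite{ABSS} certify that a neighbourhood is regular by counting the copies of $C_4$ in it, and the hypergraph version in~\cite{ADS} counts octahedra. The argument in~\cite{ABSS} quotes the $C_4$-counting lemma of~\cite{CFZ14} and shows, by the defect form of Cauchy--Schwarz, that irregular pairs have surplus copies of $C_4$. It also needs a dyadic decomposition for large codegrees, the removal and later restoration of vertices of atypical degree, and a separate treatment of neighbourhoods whose density is too low. We avoid all of these steps by estimating the discrepancy on the sets that witness irregularity directly. The proof quotes no earlier result.

The tools, however, are not new. Lemma~\ref{lem:double} is a form of the \emph{doubling} method of Conlon, Fox and Zhao~\cite{CFZ14}, and our two uses of it are modelled on their counts of $4$-cycles and of triangles. Truncating a codegree function is the idea behind their \emph{densification}~\cite{CFZ14,CFZ15}. Using the bijumbledness of $(X,Y)$ to show that few pairs of atypical codegree lie in a common neighbourhood is an idea from~\cite{ABSS}, and Lemma~\ref{lem:one} is a weighted counterpart of that step. What we add is the direct route from these tools to inheritance, and the observation that the additive bound~\eqref{eq:add} takes care of all atypical degrees and codegrees.

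\subsection{Optimality}

The exponent $3$ in Lemma~\ref{lem:twoside} is the one in the sparse triangle removal lemma of Kohayakawa, R\"odl, Schacht and Skokan~\cite{KRSS}, which H\`an~\cite{Han} recently showed to be sharp. His example, which we use only in this remark, shows that the exponent is sharp for inheritance too. An $(n,D,\ell)$-graph is a $D$-regular graph on $n$ vertices whose non-trivial eigenvalues have modulus at most $\ell$. Let $r\ge5$ be an odd prime power, $n=r^5$, $\Delta=r^2(r^2-1)$ and $D=\frac{r-1}{2r}\Delta$. By~\cite[Theorem~1.6]{Han}, some $(n,\Delta,2r^2+r)$-graph contains an $(n,D,\frac{D}{r-1})$-graph with fewer than $2D^3/r$ triangles.

Form tripartite graphs $\Gamma\supseteq G$ from these two graphs on three copies $X,Y,Z$ of the vertex set, and put $p=\Delta/n$. For fixed $\eps$ and large $r$, the expander mixing lemma shows that all three pairs are $(p,3p^3n)$-bijumbled in $\Gamma$, and that $(Y,Z)$ is $(\eps,\frac12,p)$-regular in $G$. If $x$ inherits $(\frac1{10},\frac12,p)$-regularity on both sides, then its $G$-neighbourhoods span at least $\frac3{10}pD^2$ edges of $G$. As $G$ has fewer than $12D^3/r$ triangles, this happens for only $O(n/r)$ vertices $x$. Since $p\to0$, no exponent below $3$ suffices.

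\subsection*{Organisation}

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} contains the elementary inequalities it uses. Sections~\ref{sec:codeg}, \ref{sec:one} and~\ref{sec:two} each prove one estimate, building on the one before. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} and the Inheritance Lemmas.

\subsection*{Notation}

The sets $U,V,X,Y,Z$ are finite and non-empty. The symbol $\E$ denotes the average over independent uniform choices of the variables, where $u\in U$, $v\in V$, $x\in X$, $y,y'\in Y$ and $z\in Z$. We put $\|g\|_1:=\E|g|$, $\|g\|_2^2:=\E g^2$, $\|g\|_\infty:=\max|g|$ and $t_+:=\max(t,0)$. We write $\one_A$ for the indicator function of a set $A$, and $\one_G$ for that of the edges of a graph $G$. For $s\colon U\times Y\to\R$ and $f\colon Y\times Z\to\R$ we define
\[
(s\circ f)(u,z):=\E_y\,s(u,y)f(y,z)\,.
\]
The \emph{cut norm} $\|f\|_\square$ is the maximum of $|\E_{y,z}f(y,z)\phi(y)\psi(z)|$ over all $\phi,\psi$ with values in $[-1,1]$. This maximum is attained by $\pm1$-valued functions, so
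\begin{equation}\label{eq:cut}
\|f\|_\square\le4\max_{A\subset Y,\,B\subset Z}\big|\E_{y,z}f(y,z)\one_A(y)\one_B(z)\big|\,.
\end{equation}

\section{Proof Overview}\label{sec:overview}

Up to a constant factor, let $f$ be the function $\one_G/p-d_p(Y,Z)$ on $Y\times Z$. Regularity says that $f$ has small cut norm. For each $x$ at which inheritance fails, pick sets $A_x$ and $B_x$ violating~\eqref{eq:goal}, and put $a(x,y)=\one_{A_x}(y)/p$. If there are many such $x$, then $|a\circ f|$ has a large average over the edges of $\Gamma$ between $X$ and $Z$. We show in three steps that this average is small, however the sets $A_x$ were chosen.

First, the codegree function $K(y,y')=\E_zf(y,z)f(y',z)$ is small on average (Lemma~\ref{lem:codeg}). Second, $K$ remains small on average when $y$ and $y'$ are drawn from the neighbourhood of a random $x$. This makes $a\circ f$ small on all of $X\times Z$, which is one-sided inheritance (Lemma~\ref{lem:one}). Third, $a\circ f$ remains small on the edges of $\Gamma$, which is two-sided inheritance (Lemma~\ref{lem:two}). The first and third steps are applications of the same Cauchy--Schwarz inequality (Lemma~\ref{lem:double}).

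\section{Preliminaries}\label{sec:prelim}

\subsection{Bijumbledness}

We begin by restating bijumbledness for functions.

\begin{definition}[jumbled weight]
A function $\omega\colon U\times V\to[0,\infty)$ is a \emph{$\beta$-jumbled weight} if for all $\phi\colon U\to\R$ and $\psi\colon V\to\R$ we have
\begin{equation}\label{eq:jumbled}
\big|\E_{u,v}(\omega(u,v)-1)\phi(u)\psi(v)\big|
\le\beta\sqrt{\|\phi\|_1\|\psi\|_1\|\phi\|_\infty\|\psi\|_\infty}\,.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:weight}
If $(U,V)$ is $(p,\beta p\sqrt{|U||V|})$-bijumbled in $\Gamma$, then $\omega:=\one_\Gamma/p$ is a $2\beta$-jumbled weight on $U\times V$.
\end{lemma}

\begin{proof}
Dividing the definition of bijumbledness by $p|U||V|$ gives
\[
|\E(\omega-1)\phi\psi|\le\beta\sqrt{\|\phi\|_1\|\psi\|_1}
\]
for indicator functions $\phi,\psi$. This extends to functions with values in $[0,1]$: apply it to the indicators of $\{\phi>s\}$ and $\{\psi>t\}$, integrate over $s,t\in[0,1]$, and use the concavity of the square root. For values in $[-1,1]$, split each function into its positive and negative parts. Since $\sqrt{\|\phi_+\|_1}+\sqrt{\|(-\phi)_+\|_1}\le\sqrt{2\|\phi\|_1}$, and likewise for $\psi$, this costs a factor $2$. Scaling now gives~\eqref{eq:jumbled}.
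\end{proof}

The next lemma takes the place of all arguments about atypical vertices. We shall also use it with the roles of $U$ and $V$ exchanged.

\begin{lemma}\label{lem:basic}
Let $\omega$ be a $\beta$-jumbled weight on $U\times V$ with $\beta\le1$. Then $\E\omega\le2$. For all non-negative $\phi$ on $U$ and $\psi$ on $V$ we have
\begin{align}
\E_{u,v}\,\omega(u,v)\phi(u)\psi(v)&\le2\|\phi\|_1\|\psi\|_1+\beta^2\|\phi\|_\infty\|\psi\|_\infty\,,\label{eq:add}\\
\E_v\big(\E_u\,\omega(u,v)\phi(u)-2\|\phi\|_1\big)_+&\le\beta^2\|\phi\|_\infty\,.\label{eq:tail}
\end{align}
If $h\colon V\to\R$ satisfies $|h(v)|\le\E_u\,\omega(u,v)$ for all $v$, then
\begin{equation}\label{eq:L2}
\|h\|_2^2\le2\|h\|_1+\beta^2\|\omega\|_\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\E\omega$ is the case $\phi=\psi=1$ of~\eqref{eq:jumbled}, and~\eqref{eq:add} follows from~\eqref{eq:jumbled} and $\sqrt{st}\le s+t$. For~\eqref{eq:tail}, apply~\eqref{eq:add} with $\psi$ the indicator of the set of $v$ at which the bracket is positive. For~\eqref{eq:L2}, note that $\|h\|_2^2\le\E_{u,v}\,\omega(u,v)|h(v)|$ and $\|h\|_\infty\le\|\omega\|_\infty$, and apply~\eqref{eq:add} with $\phi=1$ and $\psi=|h|$.
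\end{proof}

\subsection{Cauchy--Schwarz}

If $s\circ f$ is small on average, then it is also small with respect to any sufficiently jumbled weight.

\begin{lemma}[doubling]\label{lem:double}
Let $\omega$ be a $\beta$-jumbled weight on $U\times Z$ with $\beta\le1$. Let $s\colon U\times Y\to\R$ and $f\colon Y\times Z\to\R$ satisfy $\E_u(\E_y|s(u,y)|)^2\le5$ and $\E_z(\E_y|f(y,z)|)^2\le5$. Then
\[
\big(\E\,\omega\,|s\circ f|\big)^2\le2\|s\circ f\|_2^2+10\beta\|s\|_\infty\|f\|_\infty\,.
\]
\end{lemma}

\begin{proof}
Put $h:=s\circ f$. By Cauchy--Schwarz and $\E\omega\le2$,
\[
(\E\,\omega|h|)^2\le2\,\E\,\omega h^2=2\|h\|_2^2+2\,\E(\omega-1)h^2\,.
\]
We have $h(u,z)^2=\E_{y,y'}\phi_{yy'}(u)\psi_{yy'}(z)$, where $\phi_{yy'}(u):=s(u,y)s(u,y')$ and $\psi_{yy'}(z):=f(y,z)f(y',z)$. Applying~\eqref{eq:jumbled} for each $y,y'$, and then Cauchy--Schwarz, we get
\begin{align*}
\E(\omega-1)h^2
&\le\beta\|s\|_\infty\|f\|_\infty\,\E_{y,y'}\sqrt{\|\phi_{yy'}\|_1\|\psi_{yy'}\|_1}\\
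&\le\beta\|s\|_\infty\|f\|_\infty\sqrt{\E_{y,y'}\|\phi_{yy'}\|_1\cdot\E_{y,y'}\|\psi_{yy'}\|_1}\,.
\end{align*}
The two averages under the last root are exactly those assumed to be at most $5$.
\end{proof}

\section{Codegrees in regular pairs}\label{sec:codeg}

In this section and the next two we fix $0<\delta,p\le1$ and functions $\nu,a$ on $X\times Y$ and $\mu,f$ on $Y\times Z$ such that
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{w:nu} $\nu$ is a $\delta p^{1/2}$-jumbled weight and $|a|\le\nu\le1/p$,
\item\label{w:mu} $\mu$ is a $\delta p$-jumbled weight, $|f|\le\mu\le1/p$, and $\|f\|_\square\le\delta$.
\end{enumerate}
Since $\E\nu,\E\mu\le2$, inequality~\eqref{eq:L2} gives
\begin{equation}\label{eq:five}
\E_x\big(\E_y|a(x,y)|\big)^2\le5
\qquad\text{and}\qquad
\E_z\big(\E_y|f(y,z)|\big)^2\le5\,.
\end{equation}
Define $K(y,y'):=\E_zf(y,z)f(y',z)$.

\begin{lemma}[codegrees]\label{lem:codeg}
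$\|K\|_1\le4\delta^{1/2}$.
\end{lemma}

\begin{proof}
Let $s(y,y')$ be the sign of $K(y,y')$, and let $h:=s\circ f$, that is, $h(y,z)=\E_{y'}s(y,y')f(y',z)$. Then
\[
\|K\|_1=\E_{y,z}f(y,z)h(y,z)\le\E\,\mu|h|\,.
\]
For each fixed $y$ we have $\|h(y,\cdot)\|_1\le\|f\|_\square\le\delta$ and $|h(y,z)|\le\E_{y'}\mu(y',z)$. So~\eqref{eq:L2} gives $\|h(y,\cdot)\|_2^2\le2\delta+\delta^2p\le3\delta$, and hence $\|h\|_2^2\le3\delta$. By $|s|\le1$ and~\eqref{eq:five}, Lemma~\ref{lem:double} applies with $U=Y$ and $\omega=\mu$. It yields
\[
\|K\|_1^2\le6\delta+10\cdot\delta p\cdot p^{-1}=16\delta\,.\qedhere
\]
\end{proof}

\section{One-sided inheritance}\label{sec:one}

We now bring in the set $X$. The bijumbledness of $(X,Y)$ is enough to handle the bounded part of $K$, and that of $(Y,Z)$ makes the remainder negligible.

\begin{lemma}[one-sided estimate]\label{lem:one}
$\|a\circ f\|_2^2\le26\delta^{1/2}$.
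\end{lemma}

\begin{proof}
Expanding the square gives
\begin{equation}\label{eq:expand}
\|a\circ f\|_2^2=\E_{x,y,y'}\,a(x,y)a(x,y')K(y,y')
\le\E_{x,y,y'}\,\nu(x,y)\nu(x,y')|K(y,y')|\,.
\end{equation}
Put $n(y):=\E_x\nu(x,y)$, $m(y):=\E_z\mu(y,z)$ and $k(y):=\E_{y'}|K(y,y')|$.

Fix $y$, and write $|K(y,y')|=\psi(y')+r(y')$, where
\[
\psi(y'):=\min\big(|K(y,y')|,2m(y)\big)
\quad\text{and}\quad
r(y'):=\big(|K(y,y')|-2m(y)\big)_+\,.
\]
For the bounded part, \eqref{eq:add} with $\omega=\nu$ and $\phi=\nu(\cdot,y)$ gives
\[
\E_{x,y'}\,\nu(x,y)\nu(x,y')\psi(y')\le2n(y)k(y)+\delta^2p\cdot p^{-1}\cdot2m(y)\,.
\]
For the remainder, note that $|K(y,y')|\le\E_z\,\mu(y',z)\mu(y,z)$. So~\eqref{eq:tail} with $\omega=\mu$ and $\phi=\mu(y,\cdot)$ gives $\|r\|_1\le\delta^2p^2\cdot p^{-1}=\delta^2p$. Using only $\nu(x,y')\le1/p$, we obtain
\[
\E_{x,y'}\,\nu(x,y)\nu(x,y')r(y')\le\delta^2n(y)\,.
\]

We add these two bounds and average over $y$. As $\E n,\E m\le2$, it follows from~\eqref{eq:expand} that
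\[
\|a\circ f\|_2^2\le2\,\E_y\,n(y)k(y)+6\delta^2\,.
\]
Finally, $k(y)\le p^{-1}\E\mu\le2/p$ for every $y$, so~\eqref{eq:add} gives
\[
\E_y\,n(y)k(y)=\E_{x,y}\,\nu(x,y)k(y)\le2\|K\|_1+2\delta^2\,.
\]
Thus $\|a\circ f\|_2^2\le4\|K\|_1+10\delta^2\le26\delta^{1/2}$ by Lemma~\ref{lem:codeg}.
\end{proof}

\section{Two-sided inheritance}\label{sec:two}

The second side costs only one more application of Lemma~\ref{lem:double}.

\begin{lemma}[two-sided estimate]\label{lem:two}
If $\lambda$ is a $\delta p^2$-jumbled weight on $X\times Z$, then $\E\,\lambda|a\circ f|\le8\delta^{1/4}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:five}, Lemma~\ref{lem:double} applies with $U=X$, $s=a$ and $\omega=\lambda$. Together with Lemma~\ref{lem:one} it gives
\[
\big(\E\,\lambda|a\circ f|\big)^2\le52\delta^{1/2}+10\cdot\delta p^2\cdot p^{-2}\le64\delta^{1/2}\,.\qedhere
\]
\end{proof}

\section{Proof of the Inheritance Lemmas}\label{sec:proof}

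It remains to translate Lemma~\ref{lem:two} into a statement about graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\delta:=12c=(\eta^4/400)^4$. Let $\nu:=\one_\Gamma/p$ on $X\times Y$ and $\lambda:=\one_\Gamma/q$ on $X\times Z$. By~\ref{h:XY}, \ref{h:XZ} and Lemma~\ref{lem:weight}, $\nu$ is $\delta p^{1/2}$-jumbled and $\lambda$ is $\delta p^2$-jumbled. Let $\rho:=d_p(Y,Z)$, and on $Y\times Z$ define
\[
f:=\tfrac13\big(\one_G/p-\rho\big)
\qquad\text{and}\qquad
\mu:=\begin{cases}
\frac13\big(\one_\Gamma/p+2\big)&\text{if }p\le\frac12\,,\\
1&\text{if }p>\frac12\,.
\end{cases}
\]
If $p\le\frac12$, then $\one_\Gamma/p$ is $2cp$-jumbled on $Y\times Z$ by~\ref{h:YZ}, so $\rho\le2$ by Lemma~\ref{lem:basic}. If $p>\frac12$, then $\one_G/p$ and $\rho$ both lie in $[0,2]$. In either case $\mu$ is $cp$-jumbled and $|f|\le\mu\le1/p$.

For non-empty $A\subset Y$ and $B\subset Z$ we have
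\begin{equation}\label{eq:disc}
\E_{y,z}f(y,z)\one_A(y)\one_B(z)=\frac{|A||B|}{3|Y||Z|}\big(d_p(A,B)-\rho\big)\,.
\end{equation}
If $|A|\ge c|Y|$ and $|B|\ge c|Z|$, this has absolute value at most $c$ by~\ref{h:reg}. Otherwise its absolute value is at most $\E\,\mu\one_A\one_B\le2c+c^2\le3c$ by~\eqref{eq:add}. Hence $\|f\|_\square\le\delta$ by~\eqref{eq:cut}, and~\ref{w:mu} holds.

Let $\sigma$ be the proportion of $x\in X$ with $|N_\Gamma(x;Y)|<\frac12p|Y|$. Applying~\eqref{eq:jumbled} to $\nu$, with $\phi$ the indicator of these vertices and $\psi=1$, gives $\sigma/2\le\delta\sqrt\sigma$, that is, $\sigma\le4\delta^2$. The same argument applies to $\lambda$. So all but at most $8\delta^2|X|\le\frac12\eta|X|$ vertices $x\in X$ satisfy
\begin{equation}\label{eq:deg}
|N_\Gamma(x;Y)|\ge\tfrac12p|Y|
\qquad\text{and}\qquad
|N_\Gamma(x;Z)|\ge\tfrac12q|Z|\,.
\end{equation}

Let $X^*$ be the set of $x$ which satisfy~\eqref{eq:deg} but not the conclusion of the theorem. For each $x\in X^*$ choose $A_x\subset N_\Gamma(x;Y)$ and $B_x\subset N_\Gamma(x;Z)$ with
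\[
|A_x|\ge\tfrac12\eta p|Y|\,,\qquad
|B_x|\ge\tfrac12\eta q|Z|
\qquad\text{and}\qquad
|d_p(A_x,B_x)-\rho|>\tfrac12\eta\,.
\]
Put $a(x,y):=\one_{A_x}(y)/p$ for $x\in X^*$, and $a(x,y):=0$ for all other $x$. Then~\ref{w:nu} holds. For $x\in X^*$ we have $\lambda(x,\cdot)\ge\one_{B_x}/q$, so by~\eqref{eq:disc}
\[
\E_z\,\lambda(x,z)|(a\circ f)(x,z)|
\ge\frac1{pq}\big|\E_{y,z}f(y,z)\one_{A_x}(y)\one_{B_x}(z)\big|
\ge\frac{\eta^3}{24}\,.
\]
Averaging over $x$ and applying Lemma~\ref{lem:two}, we find
\[
\frac{|X^*|}{|X|}\le\frac{24}{\eta^3}\cdot8\delta^{1/4}=\frac{192}{400}\,\eta<\frac\eta2\,.
\]
Together with the vertices violating~\eqref{eq:deg}, this makes at most $\eta|X|$ exceptions.
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{lem:oneside} and~\ref{lem:twoside}]
We may assume $\eps'<1$. Take $\eta:=\eps'$, let $c$ be as in Theorem~\ref{thm:main}, and set $\eps:=c$. For Lemma~\ref{lem:twoside} take $q=p$. For Lemma~\ref{lem:oneside} add to $\Gamma$ all edges between $X$ and $Z$ and take $q=1$, so that $(X,Z)$ is $(1,0)$-bijumbled and $N_\Gamma(x;Z)=Z$ for every $x\in X$. Since $(\log_2\frac1p)^{-1/2}\le1$ for $p\le\frac12$, in both cases the hypotheses of the lemma imply~\ref{h:XY}--\ref{h:reg}.

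Let $x$ satisfy the conclusion of the theorem. Then~\eqref{eq:goal} applies to the pair $\big(N_\Gamma(x;Y),N_\Gamma(x;Z)\big)$ itself as well as to its large subpairs. Hence this pair is $(\eps',p)$-regular in $G$, and its $p$-density is at least $d-\eps-\frac12\eps'\ge d-\eps'$.
\end{proof}

\end{document}
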